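\documentclass[11pt]{article}

\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{mathtools,amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\setlist[enumerate]{leftmargin=2.2em,label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\transpose}{\mathsf{T}}

\title{A short proof of Haemers' toughness conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof that a connected graph with minimum degree $\delta$, algebraic connectivity $\mu_2$, and largest Laplacian eigenvalue $\mu_n$ has toughness at least $\mu_2/(\mu_n-\delta)$. The proof compares two estimates for the inverse of a principal submatrix of the Laplacian matrix.
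\end{abstract}

\section{Introduction}

Throughout, $\Gamma=(V,E)$ is a finite simple graph on $n\geqslant 2$ vertices. Deleting a set $U\subseteq V$ leaves a graph $\Gamma-U$, whose number of components is written $c(\Gamma-U)$, and $U$ is a \emph{vertex cut} if this number is at least $2$. The \emph{toughness} of a connected non-complete graph $\Gamma$ is
\[
        t(\Gamma):=\min\left\{\frac{|U|}{c(\Gamma-U)} : U \text{ is a vertex cut of } \Gamma\right\},
\]
and complete graphs are assigned infinite toughness.

Chv\'atal \cite{Chvatal1973} introduced this parameter in his work on Hamiltonian cycles; its many later uses are surveyed in \cite{BBS}. The link with eigenvalues goes back to Alon \cite{Alon1995} and Brouwer \cite{Brouwer1995}, who bounded the toughness of a regular graph in terms of its adjacency spectrum. A sharper form of Brouwer's bound, conjectured by Brouwer himself, was proved by Gu \cite{GuB}.

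For graphs that need not be regular, Haemers \cite{H} conjectured a bound in terms of the eigenvalues $0=\mu_1\leqslant\mu_2\leqslant\cdots\leqslant\mu_n$ of the Laplacian matrix $L(\Gamma)$. Gu and Haemers \cite{GuHaemers2022} obtained two weaker bounds and several special cases, and the full conjecture was settled by Greaves and Zhu \cite{GZ}. Our aim is to give a simpler proof of their theorem.

\begin{theorem}\label{thm:main}
If $\Gamma$ is a connected graph with minimum degree $\delta$ and Laplacian eigenvalues $0=\mu_1<\mu_2\leqslant\cdots\leqslant\mu_n$, then
\[
        t(\Gamma)\geqslant\frac{\mu_2}{\mu_n-\delta}.
\]
\end{theorem}

The bound is attained by complete multipartite graphs having a part of size at least $2$ \cite{GuHaemers2022}. Li and Ku \cite{LK} showed that a connected non-complete graph attains it precisely when its independence number is $n-\mu_2$.

The proof in \cite{GZ} passes to the quotient matrix of the partition of $V$ into a vertex cut $U$ and the components of $\Gamma-U$. It uses a Schur complement, the matrix determinant lemma, and the inequalities $\mu_2\leqslant\delta<\mu_n-1$. Most of the work lies in the case where some component has, on average, fewer than $\mu_2$ edges to $U$ per vertex. Li and Ku \cite[Section 3]{LK} shortened the calculation in that case, keeping the same tools and the same division into cases. A proof of the conjecture has also been published by Chen, Li, and Xu \cite{CLX}; we have not had access to that article, so our comparison is with \cite{GZ} and \cite{LK}.

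Our proof needs none of these tools and has no exceptional case. We delete from $L(\Gamma)$ the rows and columns indexed by $U$, invert the resulting matrix, and look at one diagonal entry for each component of $\Gamma-U$. The sum of all these entries is bounded from below, the sum of any two is bounded from above, and the theorem follows by comparing the two bounds.

Several ingredients have precedents. The starting point, inequality~\eqref{eq:sandwich} below, is standard, and \cite[Lemma 2.1]{GZ} is a version of it for quotient matrices. Part~(i) of Lemma~\ref{lem:key} is a counterpart of the Schur complement bound in the proof of \cite[Lemma 2.3]{GZ}. Test vectors supported on two components appear in \cite[Lemma 2.4]{GZ}, and choosing one vertex from each component is a step in \cite{GuHaemers2022}. Finally, part~(ii) of Lemma~\ref{lem:key} rests on the scalar estimate familiar from proofs of the Kantorovich inequality; see \cite{MO} for matrix versions of that inequality.

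Section~\ref{sec:grounded} contains the only lemma that we need, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} from it.

\section{The grounded Laplacian}
\label{sec:grounded}

Let $\Gamma=(V,E)$ be connected and let $U$ be a non-empty proper subset of $V$. The principal submatrix $M$ of $L(\Gamma)$ indexed by $V\setminus U$ is known as the Laplacian \textbf{grounded} at $U$. Its diagonal entry $M_{vv}$ is the degree $d(v)$ of $v$ in $\Gamma$.

We write $I$, $J$, and $\mathbf 1$ for the identity matrix, the all-ones matrix, and the all-ones vector, with sizes determined by the context. For real symmetric matrices, $X\preceq Y$ means that $Y-X$ is positive semidefinite. Since $L(\Gamma)\mathbf 1=\mathbf 0$ and the eigenvalues of $L(\Gamma)$ on $\mathbf 1^\perp$ lie in $[\mu_2,\mu_n]$, we have
\begin{equation}\label{eq:sandwich}
        \mu_2\left(I-\tfrac1nJ\right)\preceq L(\Gamma)\preceq\mu_n\left(I-\tfrac1nJ\right).
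\end{equation}

\begin{lemma}\label{lem:key}
Let $\Gamma=(V,E)$ be a connected graph with Laplacian eigenvalues $0=\mu_1<\mu_2\leqslant\cdots\leqslant\mu_n$, and let $M$ be its Laplacian grounded at a non-empty proper subset $U$ of $V$. Then $M$ is invertible, and the matrix $N:=\mu_nM^{-1}-I$ satisfies
\begin{enumerate}
    \item $\mathbf x^\transpose N\mathbf x\geqslant(\mathbf 1^\transpose\mathbf x)^2/|U|$ for all $\mathbf x\in\mathbb R^{V\setminus U}$;
    \item $\mu_2\,\mathbf x^\transpose N\mathbf x\leqslant\mathbf x^\transpose(\mu_nI-M)\mathbf x$ for all $\mathbf x\in\mathbb R^{V\setminus U}$ with $\mathbf 1^\transpose\mathbf x=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the matrix $I-\frac1nJ$ of order $n-|U|$. It fixes $\mathbf 1^\perp$ pointwise and has eigenvalue $|U|/n$ on $\mathbf 1$. Hence $P$ is positive definite, and $P^{-1}=I+\frac1{|U|}J$.

Restricting \eqref{eq:sandwich} to $V\setminus U$ gives $\mu_2P\preceq M\preceq\mu_nP$. Thus $M$ is invertible, and every eigenvalue $\lambda$ of the symmetric matrix $B=P^{-1/2}MP^{-1/2}$ lies in $[\mu_2,\mu_n]$. For each such $\lambda$ we have $0\leqslant\frac{\mu_2}{\lambda}(\mu_n-\lambda)\leqslant\mu_n-\lambda$, so diagonalising $B$ shows that
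\begin{equation}\label{eq:B}
        0\preceq\mu_2\left(\mu_nB^{-1}-I\right)\preceq\mu_nI-B .
\end{equation}

Multiplying the first inequality in \eqref{eq:B} by $P^{-1/2}$ on the left and on the right gives $P^{-1}\preceq\mu_nM^{-1}$. That is, $\frac1{|U|}J\preceq N$, which is (i).

If $\mathbf 1^\transpose\mathbf x=0$, then $P^{1/2}\mathbf x=P^{-1/2}\mathbf x=\mathbf x$, whence $\mathbf x^\transpose B\mathbf x=\mathbf x^\transpose M\mathbf x$ and $\mathbf x^\transpose B^{-1}\mathbf x=\mathbf x^\transpose M^{-1}\mathbf x$. The second inequality in \eqref{eq:B}, evaluated at $\mathbf x$, is therefore (ii).
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

There is nothing to prove for complete graphs, so let $U$ be a vertex cut of the connected graph $\Gamma$, and put $c=c(\Gamma-U)\geqslant2$. Take $M$ and $N$ as in Lemma~\ref{lem:key}. The matrix $M$ is block diagonal, with one block for each component of $\Gamma-U$, and hence so is $N$. Choose vertices $v_1,\dots,v_c$, one from each component, and set $g_i=N_{v_iv_i}$. For $i\neq j$, the $(v_i,v_j)$-entries of both $M$ and $N$ are zero.

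Applying Lemma~\ref{lem:key}(i) to the characteristic vector of $\{v_1,\dots,v_c\}$ gives
\begin{equation}\label{eq:all}
        g_1+\dots+g_c\geqslant\frac{c^2}{|U|}.
\end{equation}
For $i\neq j$, applying Lemma~\ref{lem:key}(ii) to the vector with entry $1$ at $v_i$, entry $-1$ at $v_j$, and zeros elsewhere gives
\begin{equation}\label{eq:two}
        \mu_2(g_i+g_j)\leqslant2\mu_n-d(v_i)-d(v_j)\leqslant2(\mu_n-\delta).
\end{equation}
Label the vertices so that $g_1\geqslant g_2\geqslant\dots\geqslant g_c$. Then \eqref{eq:all} and \eqref{eq:two} yield
\[
        0<\frac{c}{|U|}
        \leqslant\frac{g_1+\dots+g_c}{c}
        \leqslant\frac{g_1+g_2}{2}
        \leqslant\frac{\mu_n-\delta}{\mu_2}.
\]
Taking reciprocals, we obtain $|U|/c\geqslant\mu_2/(\mu_n-\delta)$ for every vertex cut $U$, which proves Theorem~\ref{thm:main}. \qed

\begin{remark}
The same argument gives a little more. Averaging the first inequality in \eqref{eq:two} over all pairs $\{i,j\}$ and then using \eqref{eq:all}, we find that
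\[
        \frac{|U|}{c}\geqslant\frac{\mu_2}{\mu_n-\frac1c\sum_{i=1}^{c}d(v_i)}
\]
for every choice of one vertex $v_i$ from each component of $\Gamma-U$. Moreover, the values of the non-zero off-diagonal entries of $L(\Gamma)$ played no role. Both this inequality and Theorem~\ref{thm:main} therefore hold for graphs with arbitrary positive edge weights, provided that the Laplacian matrix and the degrees are the weighted ones.
\end{remark}

\end{document}
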